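\documentclass{article}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=black}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Cu}{\operatorname{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathbf{J}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\blk}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

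\title{A short proof of the limit theorems for biorthogonal ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
\noindent We give a short proof of the central limit theorem of Breuer--Duits and Lambert for polynomial linear statistics of biorthogonal ensembles with a banded recurrence matrix. By differentiating a finite determinant once, we show that each cumulant is the derivative of the previous one along a quadratic vector field on band matrices, that of the Toda lattice. This vector field is zero at every Laurent matrix, so a Laurent right-limit forces the cumulants of order at least three to tend to zero. No combinatorial identity, operator determinant or Baker--Campbell--Hausdorff expansion is needed. The same recursion gives Lambert's limit theorems for arbitrary bounded right-limits, and Soshnikov's main combinatorial lemma follows as a corollary.
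\end{abstract}

\medskip
{\bf Keywords:} biorthogonal ensembles; cumulants; central limit theorem; right-limits; Toda lattice.

\medskip
{\bf Mathematics Subject Classification.} 60B20, 60F05, 60G55, 37K10

\section{Introduction}

The eigenvalues of an $N\times N$ Hermitian matrix with law proportional to $e^{-N\tr U(H)}dH$ repel each other so strongly that their smooth linear statistics have fluctuations of order one. Johansson \cite{Johansson} proved that these fluctuations are asymptotically Gaussian for a large class of potentials $U$ for which the eigenvalues fill a single interval. The eigenvalue density is a product of two determinants. Many other models, such as random tilings and products of random matrices, share this structure, and they are covered by the following definition, due to Borodin \cite{Borodin}.

\begin{definition}
Let $\mu_N$ be a Radon measure on $\R$, and let $(P_i^N,Q_i^N)_{i\ge0}$ be measurable functions such that $P^N_iQ^N_j\in L^1(\mu_N)$ and $\int P^N_iQ^N_j\,d\mu_N=\delta_{ij}$ for all $i,j\ge 0$. Random points $\xi_1,\dots,\xi_N$ form a biorthogonal ensemble if their joint density with respect to $\mu_N^{\otimes N}$ is
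\begin{equation}\label{density}
\frac1{N!}\det\big[P^N_{i-1}(x_k)\big]_{i,k=1}^N\,\det\big[Q^N_{j-1}(x_k)\big]_{j,k=1}^N .
\end{equation}
\end{definition}

We assume throughout that there are matrices $\J=\J^{(N)}$, called {\it recurrence matrices}, and an integer $w$ independent of $N$ such that
\begin{equation}\label{recurrence}
xP_i^N(x)=\sum_{j\ge0}\J_{ij}P_j^N(x),\qquad \J_{ij}=0\ \text{ if }\ |i-j|>w .
\end{equation}
These matrices need not be symmetric or bounded. For a real polynomial $F$, we study the linear statistic $\Xi_N(F)=\sum_{k=1}^NF(\xi_k)$ through its cumulants $\Cu_N^n[F]$, which are defined by the identity of formal power series
\begin{equation*}
\log\E{e^{\lambda\Xi_N(F)}}=\sum_{n\ge1}\Cu_N^n[F]\,\frac{\lambda^n}{n!}.
\end{equation*}

Breuer and Duits \cite{BD} discovered that the fluctuations of $\Xi_N(F)$ are governed by the entries of $\J^{(N)}$ near the position $(N,N)$, and that they are Gaussian in the limit if these entries become constant along each diagonal. Lambert \cite{Lambert} gave a combinatorial proof of this central limit theorem (CLT) and described the limit law whenever these entries converge to a bounded matrix.

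The proofs of the CLT known to us have two steps. First, the cumulants are expanded as sums over compositions, and a cancellation shows that only the entries near $(N,N)$ matter. This reduces the problem to a matrix with constant diagonals. The second and harder step is to show that the higher cumulants vanish for such a matrix. For this, \cite{BD} uses an identity of Ehrhardt \cite{Ehrhardt} for Fredholm determinants, \cite{Lambert} uses Soshnikov's main combinatorial lemma \cite{Soshnikov}, and Duits, Fahs and Kozhan \cite{DFK} use the Baker--Campbell--Hausdorff formula.

We replace both steps by the recursion
\begin{equation}\label{idea}
\Cu^{n+1}_N=\D\,\Cu^n_N .
\end{equation}
Here the cumulants are regarded as polynomials in the entries of $\A=F(\J)$, and $\D$ is the derivative in the direction of the commutator of $\A$ with its strictly lower triangular part. The variance involves only entries near $(N,N)$, so by \eqref{idea} the same is true of every higher cumulant. Doubly infinite band matrices with constant diagonals commute, so at such a matrix $\D$ is the derivative in the direction $0$, and every higher cumulant vanishes. The recursion is an infinitesimal form of the classical link between matrix models and the Toda lattice, which we do not claim as new. Our contribution is the observation that it proves the limit theorems, and we derive it from scratch in a few lines.

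Section~\ref{sect:results} contains the statements. In section~\ref{sect:background} we derive the usual determinant formula for the moments and compare our argument with earlier work. Section~\ref{sect:examples} illustrates the recursion for orthogonal polynomial ensembles. The proofs are in section~\ref{sect:proofs}, and Soshnikov's lemma is deduced in the appendix. Given the definitions, the whole proof of the CLT consists of sections~\ref{sect:moments}, \ref{sect:recursion} and~\ref{sect:gauss}.

\section{Main results}\label{sect:results}

Fix a real polynomial $F$ and an integer $m\ge\max\{1,w\deg F\}$. Let $\B$ be the vector space of matrices $\A=(\A_{ij})_{i,j\in\Z}$ with $\A_{ij}=0$ for $|i-j|>m$. Let $\B_N\subset\B$ be the subspace where, in addition, $\A_{ij}=0$ unless $i,j\ge-N$. We move the position $(N,N)$ to the origin by defining $\M_N\in\B_N$ as
\begin{equation*}
(\M_N)_{ij}=F\big(\J^{(N)}\big)_{N+i,\,N+j},\qquad i,j\ge -N .
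\end{equation*}

Write $\A=\A_-+\A_+$, where $\A_-$ is strictly lower triangular and $\A_+$ is upper triangular. The commutator $[\A,\A_-]=\A_+\A_--\A_-\A_+$ has entries
\begin{equation}\label{field}
[\A,\A_-]_{ij}=\sum_{k\ge i,\ k>j}\A_{ik}\A_{kj}\ -\sum_{k<i,\ k\le j}\A_{ik}\A_{kj}.
\end{equation}
In a non-zero term, $i$ and $j$ both lie in $[k-m,k]$ or both lie in $[k,k+m]$. Hence $\A\mapsto[\A,\A_-]$ maps $\B$ into $\B$, and it also maps $\B_N$ into $\B_N$.

A {\it local polynomial} is a function on $\B$ which is a polynomial in finitely many entries. For such a function $p$, we set
\begin{equation}\label{D}
\D p(\A)=\frac{d}{dt}\Big|_{t=0}\,p\big(\A+t[\A,\A_-]\big).
\end{equation}
The operator $\D$ is a derivation, i.e.\ it is linear and obeys the Leibniz rule. By \eqref{field}, $\D p$ is again a local polynomial. We will apply $\D$ repeatedly to the local polynomial
\begin{equation*}
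\V(\A)=\sum_{i<0\le j}\A_{ij}\A_{ji}.
\end{equation*}

\begin{lemma}\label{lem:cumulants}
For all $N\ge1$ and $n\ge2$,
\begin{equation*}
\Cu_N^n[F]=\big(\D^{n-2}\V\big)(\M_N).
\end{equation*}
\end{lemma}
\begin{proof} See section~\ref{sect:recursion}. \end{proof}

The polynomial $\D^{n-2}\V$ does not depend on $N$, so we can pass to the limit as soon as the entries of $\M_N$ converge.

\begin{definition}
A matrix $\L=(\L_{ij})_{i,j\in\Z}$ is the right-limit of a sequence of matrices $\J^{(N)}$ along a subsequence $(N_k)$ if $\J^{(N_k)}_{N_k+i,N_k+j}\to\L_{ij}$ as $k\to\infty$, for all $i,j\in\Z$.
\end{definition}

By the band condition, for $N$ large, $F(\J)_{N+i,N+j}$ is a fixed polynomial in finitely many of the entries $\J_{N+i',N+j'}$. So if $\J^{(N)}$ has right-limit $\L$ along $(N_k)$, then $F(\J^{(N)})$ has right-limit $F(\L)$. Whenever $F(\J^{(N)})$ has a right-limit $\M$ along $(N_k)$, lemma~\ref{lem:cumulants} gives
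\begin{equation}\label{limit}
\lim_{k\to\infty}\Cu^n_{N_k}[F]=\big(\D^{n-2}\V\big)(\M),\qquad n\ge2 .
\end{equation}

The next statement contains \cite[Theorems~2.3 and~2.4]{Lambert}. The limiting cumulants are written there as sums over lattice paths, and we check in lemma~\ref{lem:paths} that the two expressions agree.

\begin{theorem}\label{thm:general}
Suppose that $F(\J^{(N)})$ has a right-limit $\M$ along $(N_k)$ whose entries are bounded in modulus by $K>0$. Then the series
\[
\Phi(\lambda)=\sum_{n\ge2}\big(\D^{n-2}\V\big)(\M)\,\frac{\lambda^n}{n!}
\]
converges in the disk $\Delta=\{|\lambda|<1/(2mK)\}$, and the following holds as $k\to\infty$.
\begin{enumerate}
\item[(i)] $\Xi_{N_k}(F)-\E{\Xi_{N_k}(F)}$ converges in distribution and in moments to a random variable $\X(F)$ such that $\E{e^{\lambda\X(F)}}=e^{\Phi(\lambda)}$ on $\Delta$.
\item[(ii)] If the entries of all the matrices $F(\J^{(N)})$ are also bounded by $K$, then, uniformly on compact subsets of $\Delta$,
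\[
\log\E{e^{\lambda\Xi_{N_k}(F)}}-\lambda\E{\Xi_{N_k}(F)}\to\Phi(\lambda).
\]
\end{enumerate}
In particular, (i) applies to every $F$ if $\J^{(N)}$ has a bounded right-limit, and the extra hypothesis in (ii) holds for some $K$ if the entries of $\J^{(N)}$ are uniformly bounded.
\end{theorem}
\begin{proof} See section~\ref{sect:general}. \end{proof}

We now turn to the Gaussian case.

\begin{definition}
For a Laurent polynomial $s(z)=\sum_k\widehat s_kz^k$, the Laurent matrix with symbol $s$ is $\L(s)=(\widehat s_{j-i})_{i,j\in\Z}$.
\end{definition}

The main theorem is \cite[Theorem~2.6]{Lambert}, first obtained in \cite[Corollary~2.2]{BD}.

\begin{theorem}\label{thm:CLT}
Suppose that $\J^{(N)}$ has right-limit $\L(s)$ along $(N_k)$ for some Laurent polynomial $s$. Then, for every real polynomial $F$, as $k\to\infty$,
\[
\Xi_{N_k}(F)-\E{\Xi_{N_k}(F)}\ \Rightarrow\ \mathcal N\big(0,\sigma^2\big),\qquad
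\sigma^2=\sum_{r\ge1}r\,\widehat{F(s)}_r\,\widehat{F(s)}_{-r},
\]
where $\widehat{F(s)}_r=\frac1{2\pi i}\oint_{|z|=1}F(s(z))\,z^{-r-1}dz$ is the coefficient of $z^r$ in $F(s(z))$.
\end{theorem}
\begin{proof} See section~\ref{sect:gauss}. The argument does not use theorem~\ref{thm:general}. \end{proof}

\begin{remark}
The proof gives a Gaussian limit with variance $\V(\M)$ whenever $F(\J^{(N)})$ has a right-limit $\M$ which commutes with $\M_-$. This also covers \cite[Theorem~2.1]{BD}, where $F=F_1\circ F_2$ and only $F_2(\J^{(N)})$ is assumed to have a Laurent right-limit.
\end{remark}

\section{Background and discussion}\label{sect:background}

\subsection{The moment generating series}\label{sect:moments}

The following computation is standard, see \cite{BD,Lambert}. We carry it out with formal power series in $\lambda$, so that exponential moments are not required. For a doubly infinite matrix $\A$, let
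\[
\blk{\A}=(\A_{ij})_{-N\le i,j<0}
\]
denote its $N\times N$ block just before the origin.

Iterating \eqref{recurrence} gives $F^nP_i^N=\sum_k(F(\J)^n)_{ik}P^N_k$, which is a finite sum. Hence $F^nP^N_iQ^N_j$ is integrable, with integral $(F(\J)^n)_{ij}$. Now multiply \eqref{density} by $\prod_ke^{\lambda F(x_k)}$ and expand both determinants. Each coefficient of $\lambda^n$ is a finite sum of products of such integrable functions, one for each variable. So all moments of $\Xi_N(F)$ are finite, and with $\pi,\tau$ running over the permutations of $\{0,\dots,N-1\}$,
\begin{equation}\label{det}
\E{e^{\lambda\Xi_N(F)}}
=\frac1{N!}\sum_{\pi,\tau}\operatorname{sgn}(\pi\tau)\prod_{k=0}^{N-1}\int e^{\lambda F}P^N_{\pi(k)}Q^N_{\tau(k)}\,d\mu_N
=\det\blk{e^{\lambda\M_N}} .
\end{equation}
This is Andr\'eief's formula.

\subsection{The Strong Szeg\H{o} theorem and the Toda lattice}

Nothing in this subsection is used in the proofs.

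If $\M_N$ is replaced by a Laurent matrix, the right-hand side of \eqref{det} becomes a Toeplitz determinant, and the earlier proofs of theorem~\ref{thm:CLT} parallel proofs of the Strong Szeg\H{o} theorem. Breuer and Duits split a Toeplitz operator into triangular parts $T_\pm$ and apply Ehrhardt's formula \cite{Ehrhardt} for $\det(e^{-T_-}e^{T_-+T_+}e^{-T_+})$. Duits, Fahs and Kozhan \cite[section~3]{DFK} avoid operator determinants by using the Baker--Campbell--Hausdorff expansion, after proving a comparison principle for the cumulants. Theirs is the most direct earlier proof that we know. Recently, Klich and Rajagopal \cite{KR} evaluated the Fredholm determinant attached to a Laurent matrix on a half-line by a short differentiation argument with trace-class operators; this corresponds to the second of the two steps described in the introduction. We take from these works the splitting into triangular parts, and from \cite{BD} the use of \eqref{det} and of right-limits. The difference is that we differentiate with respect to the {\it matrix}. As a result, we never evaluate a determinant or expand a higher cumulant, and no separate comparison principle is needed.

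The choice of $\D$ has the following formal explanation. If $\mu_N$ is multiplied by $e^{\lambda F}$, the Gram matrix of the two families becomes $e^{\lambda F(\J)}$. Biorthogonality is restored by the $LU$ factorization of this matrix, and in the new basis multiplication by $F$ has a matrix $\A(\lambda)$ which solves
\[
\A'=[\A,\A_-].
\]
This is a Lax equation of Toda type; see Symes \cite{Symes} and Deift, Li and Tomei \cite{DLT} for the solution of such equations by factorization. Partition functions of matrix models are known to be Toda tau functions \cite{GMMMO,AvM}, and for tridiagonal matrices their logarithmic derivatives of order at least two are computed as polynomials in the entries by Dubrovin and Yang \cite{DY}. Lemma~\ref{lem:cumulants} is an elementary statement of this kind. The second derivative of $\log\E{e^{\lambda\Xi_N(F)}}$ is the variance in the tilted ensemble, a fact which Pastur \cite{Pastur} combined with asymptotics of orthogonal polynomials to study limit laws. In these terms, the limit is Gaussian because a Laurent matrix is a rest point of the flow, so that tilting does not change the limiting variance. An integrable structure also appears, in a different way, in Y.~Li's recent proof \cite{Li} of the CLT for circular $\beta$-ensembles, which combines Stein's method with the Ablowitz--Ladik Poisson bracket.

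\section{Examples}\label{sect:examples}

\subsection{Orthogonal polynomial ensembles}

Let $P_n^N=Q_n^N$ be the orthonormal polynomials of $\mu_N$, so that $\J$ is tridiagonal with $\J_{nn}=b_n$ and $\J_{n,n+1}=\J_{n+1,n}=a_n$. Take $F(x)=x$ and $m=1$. In the variables $u_i=\A_{i-1,i}\A_{i,i-1}$ and $v_i=\A_{ii}$, we have $\V=u_0$, and \eqref{field} gives the Toda equations
\begin{equation}\label{toda}
\D u_i=u_i(v_i-v_{i-1}),\qquad \D v_i=u_{i+1}-u_i .
\end{equation}
By lemma~\ref{lem:cumulants}, the cumulants of $\xi_1+\dots+\xi_N$ of orders $2$, $3$ and $4$ are, with $a_{-1}=0$,
\[
a_{N-1}^2,\qquad a_{N-1}^2(b_N-b_{N-1}),\qquad
a_{N-1}^2\big((b_N-b_{N-1})^2+a_N^2-2a_{N-1}^2+a_{N-2}^2\big).
\]
The last two tend to zero when the right-limit has constant diagonals.

\subsection{Two-periodic right-limits}

In the same setting, suppose that the right-limit $\M$ has zero diagonal and that its off-diagonal entries alternate between $\alpha=\M_{-1,0}$ and $\beta=\M_{0,1}$, with $\alpha>\beta>0$. The fourth cumulant tends to $2\alpha^2(\beta^2-\alpha^2)\neq0$, so the limit is not Gaussian, in line with \cite{Pastur}.

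The recursion also identifies the limit law. The map $\A\mapsto[\A,\A_-]$ preserves the space of two-periodic tridiagonal matrices. On this space, \eqref{toda} shows that $\D$ annihilates $u_0u_1$ and $h=(v_0-v_1)^2+4(u_0+u_1)$, and that $\D^2u_0=-6u_0^2+hu_0-2u_0u_1$. The map $p\mapsto\sum_n(\D^np)(\M)\lambda^n/n!$ is multiplicative by the Leibniz rule, it turns $\D$ into $d/d\lambda$, and it sends $u_0$ to $y=\Phi''$. Therefore
\[
y''=-6y^2+4(\alpha^2+\beta^2)y-2\alpha^2\beta^2,\qquad y(0)=\alpha^2,\quad y'(0)=0 .
\]
Thus $\Phi''(\lambda)=\alpha^2\operatorname{dn}^2(\alpha\lambda)$, where $\operatorname{dn}$ is the Jacobi elliptic function of modulus $\sqrt{1-\beta^2/\alpha^2}$. This is the classical two-periodic solution of the Toda lattice.

\section{Proofs of the main results}\label{sect:proofs}

\subsection{The recursion: proof of lemma~\ref{lem:cumulants}}\label{sect:recursion}

Fix $N$ and let $\A$ range over $\B_N$. Since $[\A,\A_-]\in\B_N$, formula \eqref{D} shows that the restriction of $\D p$ to $\B_N$ depends only on the restriction of $p$. We work in the commutative ring of formal power series in $\lambda$ whose coefficients are local polynomials restricted to $\B_N$. On this ring $\partial_\lambda-\D$ is a derivation, and we apply it to matrices entry by entry.

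The $N\times N$ matrix $\G=\blk{e^{\lambda\A}}$ has entries in this ring and its constant term is the identity. So it is invertible, and we can write
\begin{equation}\label{cn}
\log\det\G=\sum_{n\ge1}c_n(\A)\frac{\lambda^n}{n!}
\end{equation}
with local polynomials $c_n$. By \eqref{det}, $\Cu_N^n[F]=c_n(\M_N)$.

The Leibniz rule gives $\D(\A^k)=\sum_{r=0}^{k-1}\A^r[\A,\A_-]\A^{k-1-r}=[\A^k,\A_-]$. Therefore
\begin{equation*}
(\partial_\lambda-\D)\,e^{\lambda\A}=e^{\lambda\A}\A-[e^{\lambda\A},\A_-]=\A_-e^{\lambda\A}+e^{\lambda\A}\A_+ .
\end{equation*}
If $i,j<0$, then by triangularity $(\A_-)_{ik}$ and $(\A_+)_{kj}$ vanish unless $-N\le k<0$. So this identity restricts to the block:
\begin{equation*}
(\partial_\lambda-\D)\,\G=\blk{\A_-}\,\G+\G\,\blk{\A_+}.
\end{equation*}
Jacobi's formula $\delta\log\det\G=\tr(\G^{-1}\delta\G)$ holds for any derivation $\delta$. With the cyclicity of the trace of $N\times N$ matrices, it yields
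\begin{equation*}
(\partial_\lambda-\D)\log\det\G=\tr\blk{\A_-}+\tr\blk{\A_+}=\tr\blk{\A}.
\end{equation*}
The right-hand side does not depend on $\lambda$. Comparing coefficients with \eqref{cn}, we get
\begin{equation*}
c_1=\tr\blk{\A},\qquad c_{n+1}=\D c_n\quad(n\ge1).
\end{equation*}
Finally, by \eqref{field},
\[
c_2=\D c_1=\sum_{-N\le i<0}\Big(\sum_{k>i}\A_{ik}\A_{ki}-\sum_{-N\le k<i}\A_{ik}\A_{ki}\Big)=\V(\A),
\]
because the terms with $k<0$ cancel in pairs under the exchange of $i$ and $k$. Hence $c_n=\D^{n-2}\V$ on $\B_N$ for all $n\ge2$, and the lemma follows by evaluating at $\M_N$. \qed

\subsection{Laurent right-limits: proof of theorem~\ref{thm:CLT}}\label{sect:gauss}

The map $s\mapsto\L(s)$ is linear and $\L(s)\L(\tilde s)=\L(s\tilde s)$. So Laurent matrices commute with each other, and the right-limit of $F(\J^{(N)})$ is the Laurent matrix $\M=\L(F(s))$. Its triangular part $\M_-$ is a Laurent matrix too, hence $[\M,\M_-]=0$. By the definition \eqref{D},
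\begin{equation}\label{rest}
(\D p)(\M)=0\qquad\text{for every local polynomial }p .
\end{equation}
Taking $p=\D^{n-3}\V$, we see from \eqref{limit} that $\Cu^n_{N_k}[F]\to0$ for every $n\ge3$. For $n=2$, there are exactly $r$ pairs $i<0\le j$ with $j-i=r$, so
\begin{equation}\label{variance}
\lim_{k\to\infty}\Cu^2_{N_k}[F]=\V(\M)=\sum_{r\ge1}r\,\widehat{F(s)}_r\,\widehat{F(s)}_{-r}=\sigma^2 .
\end{equation}
In particular $\sigma^2\ge0$. Moments are polynomials in the cumulants, so the moments of the centered statistic converge to those of $\mathcal N(0,\sigma^2)$. The theorem follows by the method of moments. \qed

\subsection{General right-limits: proof of theorem~\ref{thm:general}}\label{sect:general}

We first count monomials. Each of the two sums in \eqref{field} has at most $m$ terms which are not identically zero on $\B$. So $\D$ sends a monomial of degree $d$ to a signed sum of at most $2md$ monomials of degree $d+1$. Since $\V$ is a sum of $m(m+1)/2\le(2m)^2$ monomials of degree two, we obtain by induction
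\begin{equation}\label{bound}
\big|(\D^{n-2}\V)(\A)\big|\le(n-1)!\,\Big(2m\sup_{i,j}|\A_{ij}|\Big)^n,\qquad n\ge2 .
\end{equation}
This shows that $\Phi$ converges in $\Delta$.

Next, let $Y$ be a real random variable with finite moments whose cumulant series converges in $\Delta$. The moment series is the exponential of the cumulant series, so it converges in $\Delta$ as well. By monotone convergence, $\E{\cosh(tY)}<\infty$ for real $t\in\Delta$. By dominated convergence, $\E{e^{\lambda Y}}$ then exists for $\lambda\in\Delta$ and equals the exponential of the cumulant series.

By \eqref{limit}, all moments of the centered statistics converge. These variables are therefore tight, their powers are uniformly integrable, and any subsequential limit $Y$ has cumulant series $\Phi$. As we just saw, $\E{e^{\lambda Y}}=e^{\Phi(\lambda)}$ on $\Delta$. A Laplace transform which is finite near the origin determines the law, so (i) follows.

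Under the hypothesis of (ii), lemma~\ref{lem:cumulants} and \eqref{bound} give $|\Cu_N^n[F]|\le(n-1)!\,(2mK)^n$ for all $N$ and all $n\ge2$. Hence, on $\Delta$ and with the branch of the logarithm which vanishes at $\lambda=0$,
\[
\log\E{e^{\lambda\Xi_{N}(F)}}-\lambda\E{\Xi_{N}(F)}=\sum_{n\ge2}\Cu_N^n[F]\frac{\lambda^n}{n!}.
\]
The same bound allows us to take the limits \eqref{limit} term by term, uniformly on compact subsets of~$\Delta$. \qed

\medskip
It remains to match our expression for $\Phi$ with that of \cite{Lambert}. For a composition $\mathbf k=(k_1,\dots,k_\ell)$ of $n$ into positive integers, put
\[
\gamma(\mathbf k)=\frac{(-1)^\ell}{\ell}\,\frac{n!}{k_1!\cdots k_\ell!},\qquad n_r=k_1+\dots+k_r .
\]
Let $W_{\mathbf k}(\A)$ be the sum of the weights $\prod_{i=1}^n\A_{\pi(i-1)\pi(i)}$ of all paths $\pi:\{0,\dots,n\}\to\Z$ such that $\pi(0)=\pi(n)<0$ and $\pi(n_r)\ge0$ for some $r$. The limiting cumulants in \cite{Lambert} are the values at $\M$ of
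\[
\varpi_0^n=\sum_{\mathbf k}\gamma(\mathbf k)\,W_{\mathbf k}.
\]
A path which contributes to $W_{\mathbf k}$ stays in $[-nm,nm]$, so $\varpi_0^n$ is a local polynomial.

\begin{lemma}\label{lem:paths}
For every $n\ge2$, we have $\varpi_0^n=\D^{n-2}\V$ on $\B$.
\end{lemma}

\begin{proof}
Both sides involve finitely many entries, so it suffices to prove this on $\B_N$ for every $N$. There $\D^{n-2}\V=c_n$, and expanding $\log\det\G=\tr\log\G$ in \eqref{cn} gives
\[
c_n=-\sum_{\mathbf k}\gamma(\mathbf k)\tr\big(\blk{\A^{k_1}}\cdots\blk{\A^{k_\ell}}\big).
\]
This trace is the total weight of the closed paths of length $n$ with $\pi(n_r)<0$ for all $r$, so it equals $\tr\blk{\A^n}-W_{\mathbf k}(\A)$. Moreover $-\sum_{\mathbf k}\gamma(\mathbf k)/n!$ is the coefficient of $\lambda^n$ in $\log(1+(e^\lambda-1))=\lambda$, which is zero. Hence $c_n=\varpi_0^n$.
\end{proof}

\appendix
\section{Appendix: Soshnikov's lemma as a corollary}

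In \cite{Lambert}, the CLT is deduced from the identity below, which is proved there from formulae of Spitzer \cite{Spitzer} and Rudnick--Sarnak \cite{RS} and the M\"obius function of the partition lattice. We can now run Lambert's reduction backwards. With the notation of section~\ref{sect:general}, let
\[
\mathrm G_n(x_1,\dots,x_n)=\sum_{\mathbf k}\gamma(\mathbf k)\max\big\{0,\ x_1+\dots+x_{n_1},\ \dots,\ x_1+\dots+x_{n_{\ell-1}}\big\}.
\]

\begin{corollary}[Soshnikov \cite{Soshnikov}]
Let $n\ge2$ and let $x\in\R^n$ satisfy $x_1+\dots+x_n=0$. The sum of $\mathrm G_n(x_{\tau(1)},\dots,x_{\tau(n)})$ over all permutations $\tau$ equals $|x_1|$ if $n=2$, and $0$ if $n\ge3$.
\end{corollary}

\begin{proof}
Since $\mathrm G_n$ is continuous and positively homogeneous, we may assume that $x\in\Z^n$. Let $g(z)=\sum_{j=1}^nt_jz^{x_j}$ with real parameters $t_j$, and choose $m$ so large that $\L(g)\in\B$. A path is specified by its steps and its starting point. For given steps with sum zero, the number of starting points allowed in $W_{\mathbf k}$ is the maximum which appears in $\mathrm G_n$. So the sum over permutations is the coefficient of $t_1\cdots t_n$ in $\varpi_0^n(\L(g))$. By lemma~\ref{lem:paths}, and by \eqref{rest} and \eqref{variance} with $g$ in place of $F(s)$, this polynomial in $t_1,\dots,t_n$ is zero for $n\ge3$ and equals $|x_1|t_1t_2$ for $n=2$.
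\end{proof}

\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler and P.~van Moerbeke, String-orthogonal polynomials, string equations, and 2-Toda symmetries, {\it Comm. Pure Appl. Math.} 50 (1997), 241--290.

\bibitem{Borodin} A.~Borodin, Biorthogonal ensembles, {\it Nuclear Phys. B} 536 (1999), 704--732.

\bibitem{BD} J.~Breuer and M.~Duits, Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients, {\it J. Amer. Math. Soc.} 30 (2017), 27--66. arXiv:1309.6224.

\bibitem{DLT} P.~Deift, L.~C.~Li and C.~Tomei, Matrix factorizations and integrable systems, {\it Comm. Pure Appl. Math.} 42 (1989), 443--521.

\bibitem{DY} B.~Dubrovin and D.~Yang, Generating series for GUE correlators, {\it Lett. Math. Phys.} 107 (2017), 1971--2012. arXiv:1604.07628.

\bibitem{DFK} M.~Duits, B.~Fahs and R.~Kozhan, Global fluctuations for multiple orthogonal polynomial ensembles, {\it J. Funct. Anal.} 281 (2021), 109062. arXiv:1912.04599.

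\bibitem{Ehrhardt} T.~Ehrhardt, A generalization of Pincus' formula and Toeplitz operator determinants, {\it Arch. Math.} 80 (2003), 302--309.

\bibitem{GMMMO} A.~Gerasimov, A.~Marshakov, A.~Mironov, A.~Morozov and A.~Orlov, Matrix models of two-dimensional gravity and Toda theory, {\it Nuclear Phys. B} 357 (1991), 565--618.

\bibitem{Johansson} K.~Johansson, On fluctuations of eigenvalues of random Hermitian matrices, {\it Duke Math. J.} 91 (1998), 151--204.

\bibitem{KR} I.~Klich and R.~Rajagopal, An elementary approach to the Szeg\H{o} theorems, arXiv:2610.12724 (2026).

\bibitem{Lambert} G.~Lambert, Limit theorems for biorthogonal ensembles and related combinatorial identities, {\it Adv. Math.} 329 (2018), 590--648. arXiv:1511.06121.

\bibitem{Li} Y.~Li, Gaussian limits for traces of circular beta-ensembles, arXiv:2610.01803 (2026).

\bibitem{Pastur} L.~Pastur, Limiting laws of linear eigenvalue statistics for Hermitian matrix models, {\it J. Math. Phys.} 47 (2006), 103303.

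\bibitem{RS} Z.~Rudnick and P.~Sarnak, Zeros of principal $L$-functions and random matrix theory, {\it Duke Math. J.} 81 (1996), 269--322.

\bibitem{Soshnikov} A.~Soshnikov, The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities, {\it Ann. Probab.} 28 (2000), 1353--1370.

\bibitem{Spitzer} F.~Spitzer, A combinatorial lemma and its application to probability theory, {\it Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\bibitem{Symes} W.~W.~Symes, The $QR$ algorithm and scattering for the finite nonperiodic Toda lattice, {\it Physica D} 4 (1982), 275--280.

\end{thebibliography}

\end{document}
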